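\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Ecal}{\mathscr{E}}
\newcommand{\Xcal}{\mathscr{X}}
\newcommand{\Dcal}{\mathscr{D}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}
\title{A Siegel-type criterion for non-density of integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia-Fritz and Pasten proved that, over $\Q$ or a quadratic imaginary field, integral points are degenerate in the complement of $n$ transversal divisors of positive Kodaira--Iitaka dimension in an $n$-fold, provided that the common points of the divisors are poorly approximable. We show that this approximation hypothesis can be dropped whenever more than $(n+1)^n/n!$ of the common points lie outside the stable base loci. The divisors need not be big or nef. For surfaces the condition asks for five points, which is optimal. In general the threshold cannot be smaller than $2^n$, and for semiample divisors we deduce this value from Vojta's conjecture. The unconditional results rest on a multiplicative Roth theorem for coordinates whose heights may have different orders of magnitude.
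\end{abstract}

\maketitle

\section{Introduction}

\subsection{Integral points and points at infinity}
By Siegel's theorem, an affine curve with at least three points at infinity has only finitely many integral points. Over $\Q$, Runge's method needs just two disjoint divisors at infinity. Levin \cite{LevinRunge} extended the latter result to any dimension: over $\Q$ or a quadratic imaginary field, integral points are Zariski degenerate in the complement of divisors of positive Kodaira--Iitaka dimension having no common point.

The next case is that of $n$ divisors with finitely many common points in a variety of dimension $n$. Levin and Wang \cite{LW} treated nef and big divisors, under numerical conditions, when the common points are rational. Garcia-Fritz and Pasten \cite{GP} gave a criterion free of these restrictions. It requires instead that the common points be poorly approximable by rational points, and they verified this in several situations, always with big divisors. Over general number fields, the Subspace Theorem handles $n+1$ numerically parallel ample divisors through a common point, when the local intersection numbers are small compared with the global ones \cite{CZ,HLX,WX}.

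We show that no approximation hypothesis is needed once there are enough common points. The required number depends only on the dimension, and for curves it is Siegel's three. Neither the divisors nor the log canonical class are assumed to be big.

Two proofs of Vojta's conjecture for points of bounded degree were announced in December 2026; see the account in \cite{LevinNew}. We use that conjecture only in Theorem \ref{ThmOpt}(ii), where it is an explicit hypothesis.

\subsection{Notation}
Let $L$ be a number field, with absolute values $\|\cdot\|_v$ normalized so that the absolute height is $h(z)=\sum_v\log^+\|z\|_v$. Let $X$ be a smooth, projective, geometrically irreducible variety over $L$ of dimension $n$. We write $h(D,-)$ for the height attached to a divisor $D$, and $m_S(Y,-)$ for the proximity function to a closed subscheme $Y$ at a finite set of places $S$ \cite{Silverman}. A set $\Phi\subseteq (X-D)(L)$ is \emph{$(D,S)$-integral} if $m_S(D,x)=h(D,x)+O(1)$ on $\Phi$. When $S$ is the set of Archimedean places, we say \emph{$D$-integral} and write $m_\infty$. Following \cite{GP}, $\tau_\infty(Y,D)$ is the infimum of the $\tau\ge0$ for which $m_\infty(Y,x)<\tau h(D,x)+O(1)$ on the rational points of some dense open set. A sequence of points is \emph{generic} if each proper closed subset contains only finitely many of its terms.

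Given non-zero effective divisors $D_1,\dots,D_r$, put $D=\sum_jD_j$. Let $W=\bigcap_jD_j$ be their scheme-theoretic intersection and let $\B$ be the union of their stable base loci. For a connected component $Y$ of $W$, let $d(Y)$ be the number of connected components of $Y_{\Lb}$. If $r=n$ and $W$ is finite, $i(P)$ denotes the intersection multiplicity at a geometric point $P$, and $i(Y)$ its common value at the geometric points of $Y$.

Let $\phi_j$ be the morphism on $X-D_j$ defined by $|mD_j|$. Here $m$ is fixed and so divisible that the base locus of $|mD_j|$ is the stable one, and that $\phi_j$ is non-constant if $D_j$ has positive Kodaira--Iitaka dimension, birational onto its image if $D_j$ is big, and an embedding if $D_j$ is ample. Finally, put
$$
C_r=\frac{(r+1)^r}{r!},\qquad\text{so that}\quad C_1=2,\quad C_2=\frac92,\quad C_3=\frac{32}{3},\quad C_r<e^{r+1}.
$$

\subsection{The criterion}
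Throughout, $k$ is $\Q$ or a quadratic imaginary field.

\begin{theorem}[Main criterion]\label{ThmMC}
Let $X$ and $D_1,\dots,D_r$ be as above, defined over $k$. Suppose that each connected component $Y$ of $W$ satisfies at least one of the following conditions:
\begin{itemize}
\item[(a)] $r=n$, the scheme $W$ is finite, and $\sum_{P\in (W-\B)(\overline{k})}i(P)>C_n\cdot i(Y)$;
\item[(b)] $d(Y)>C_r$;
\item[(c)] $\tau_\infty(Y,D_j)<1$ for every $j$.
\end{itemize}
Then there is a proper Zariski closed set $Z_0\subset X$ such that, for every $D$-integral set $\Phi$,
\begin{equation}\label{EqMC}
\min_j h(\phi_j(x))=O(1)\qquad\text{for }x\in\Phi-Z_0.
\end{equation}
If the components that fail {\rm(c)} are disjoint from $\B$, then also $\min_jh(D_j,x)=O(1)$ on $\Phi-Z_0$. Moreover:
\begin{itemize}
\item[(i)] If all $D_j$ have positive Kodaira--Iitaka dimension, no $D$-integral set is Zariski dense.
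\item[(ii)] If all $D_j$ are big, a single proper closed set contains all but finitely many points of each $D$-integral set.
\item[(iii)] If all $D_j$ are ample and every $Y$ satisfies {\rm(b)}, each $D$-integral set is finite.
\end{itemize}
\end{theorem}

The main theorem of \cite{GP} is the case where $r=n$, the divisor $D$ has simple normal crossings, and every component satisfies (c). Conditions (a) and (b) are new, and they involve no Diophantine information. Condition (b) allows any number of divisors and an intersection of any dimension. For transversal intersections, (a) gives the following.

\begin{corollary}\label{CorCount}
Suppose that $r=n$ and that $W$ is finite and reduced. If more than $C_n$ geometric points of $W$ lie outside $\B$, then every set of $D$-integral points over $k$ is Zariski degenerate.
\end{corollary}

Indeed, the existence of a point of $W-\B$ already forces every $D_j$ to have positive Kodaira--Iitaka dimension. The next result identifies the best possible threshold.

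\begin{theorem}[Optimal threshold]\label{ThmOpt}
Consider the case where $r=n$ and $W$ is finite, reduced and disjoint from $\B$.
\begin{itemize}
\item[(i)] For every $n$ there is an example over $\Q$ in which $W$ is a closed point of degree $2^n$ and some $D$-integral set is Zariski dense.
\item[(ii)] Assume Vojta's conjecture \eqref{EqVojta} for algebraic points of bounded degree. If $\#W(\overline k)>2^n$, then the conclusions of Theorem \ref{ThmMC} hold.
\end{itemize}
\end{theorem}

Thus Corollary \ref{CorCount} is optimal for $n\le2$, and condition (b) is optimal for $r\le 2$. For $n\ge3$ we do not reach $2^n$ unconditionally. For threefolds, the cases of $9$ and $10$ points depend on Vojta's conjecture.

\subsection{A multiplicative Roth theorem}
Our main tool is valid over any number field $L$. Fix a place $v$ of $L$ and an extension of $\|\cdot\|_v$ to $\Lb$.

\begin{theorem}\label{ThmRoth}
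Let $F\in L[t_1,\dots,t_r,u]$ be monic of degree $c$ in $u$. Let $(z_\nu,y_\nu)\in (L^\times)^r\times L$ be a sequence of zeros of $F$ converging $v$-adically to $(0,\alpha)$, where $\alpha$ is a root of $F(0,u)$ of multiplicity $e$. Put
$$
\Pi=\limsup_{\nu\to\infty}\ \prod_{j=1}^r\frac{-\log\|z_{\nu,j}\|_v}{h(z_{\nu,j})}.
$$
\begin{itemize}
\item[(a)] If $F$ is absolutely irreducible and $(z_\nu)$ is generic in $\A^r$, then $\Pi\le C_r\cdot e/c$.
\item[(b)] In all cases, $\Pi\le C_r/[L(\alpha):L]$.
\end{itemize}
\end{theorem}

For $r=1$ this is Roth's theorem on curves. No relation is assumed among the heights $h(z_{\nu,j})$, and this is what allows divisors that are not big. The proof is ineffective.

\subsection{Applications}
The first application concerns explicit equations. It has no exceptional set.

\begin{theorem}\label{ThmEq}
Let $G\in k[x_1,\dots,x_r,y]$ have degree $a_j$ in $x_j$ and degree $c\ge1$ in $y$. Suppose that the coefficient of $x_1^{a_1}\cdots x_r^{a_r}$ has degree $c$ in $y$, and that all its irreducible factors over $k$ have degree greater than $C_r$. Then $\min_j|x_j|$ is bounded on the solutions of $G=0$ in $O_k^r\times k$.
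\end{theorem}

The second holds over any number field. The qualitative form of the Runge theorem of \cite{LevinRunge} is the case where the intersections in the statement are empty.

\begin{theorem}\label{ThmS}
Let $S$ be a finite set of places of $L$ containing the Archimedean ones. Let $D_1,\dots,D_q$ be effective divisors of positive Kodaira--Iitaka dimension on $X$, with $q>(r-1)\#S$. Suppose that $d(Y)>(\#S)^rC_r$ for each connected component $Y$ of the intersection of any $r$ of them. Then every $(\sum_jD_j,S)$-integral set is Zariski degenerate, and it is finite if the $D_j$ are ample.
\end{theorem}

\section{Proof of the criterion}\label{SecMain}

In this section we deduce Theorem \ref{ThmMC} from Theorem \ref{ThmRoth}. Let $s_j$ be the canonical section of $\Ocal(D_j)$. Choose a basis of $H^0(X,\Ocal(mD_j))$; when $W$ is finite, choose it so that none of its members vanishes at a point of $W-\B$. Let $\mathscr F_j$ be the set of rational functions $g/s_j^m$ with $g$ in this basis. On a $(D,S)$-integral set we have
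\begin{equation}\label{EqInt}
h(f(x))=\sum_{v\in S}\log^+\|f(x)\|_v+O(1)\qquad (f\in\mathscr F_j).
\end{equation}
Also, $h(\phi_j(x))\to\infty$ if and only if $\max_{f\in\mathscr F_j}h(f(x))\to\infty$.

\begin{lemma}\label{LemGeom}
Let $f_j\in\mathscr F_j$. Let $x_\nu\in(X-D)(L)$ converge $v$-adically to a point $x_\infty$ of a connected component $Y$ of $W$, with $\|f_j(x_\nu)\|_v\to\infty$ for all $j$. Put $\Pi=\limsup\prod_j\log\|f_j(x_\nu)\|_v/h(f_j(x_\nu))$.
\begin{itemize}
\item[(a)] If $r=n$, $W$ is finite and $(x_\nu)$ is generic, then $\Pi\cdot\sum_{P\in(W-\B)(\Lb)}i(P)\le C_n\, i(Y)$.
\item[(b)] In all cases, $\Pi\le C_r/d(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $f_j=g_j/s_j^m$. Let $X''\subseteq X\times\A^r$ be defined by the equations $s_j^m=t_jg_j$, and let $X'\subseteq X''$ be the closure of the graph of $(1/f_1,\dots,1/f_r)$. The fibre of $X''$ over $0$ is supported on $W$. With $z_{\nu,j}=1/f_j(x_\nu)$, the points $(x_\nu,z_\nu)\in X'(L)$ converge to $(x_\infty,0)$. Since $X'$ is proper over $\A^r$, the ring $R=H^0(X',\Ocal)$ is finite over $L[t]$.

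(b) Let $Q$ be the closed point of $\mathrm{Spec}\,R$ below $(x_\infty,0)$. By Stein factorization, the fibre of $X'$ over $Q$ is geometrically connected over $L(Q)$. It lies in $Y$, so $[L(Q):L]\ge d(Y)$. Take $y\in R$ whose value at $Q$ generates $L(Q)$. Apply Theorem \ref{ThmRoth}(b) to a monic equation for $y$ over $L[t]$ and the values $y_\nu=y(x_\nu,z_\nu)$.

(a) Over a neighborhood of $0$, the scheme $X''$ is finite and a local complete intersection, hence flat. Its local degree at $(P,0)$ is $m^ni(P)$. Let $e_P\ge0$ be the number of sheets of $X'\to\A^n$ that come together at $(P,0)$. Then $e_P\le m^ni(P)$. Equality holds for $P\notin\B$, because the $g_j$ are then invertible at $P$ and $X'=X''$ near $(P,0)$.

Take $y\in R$ which generates the function field over $L(t)$ and separates the geometric points above $0$. Its minimal polynomial $F$ is absolutely irreducible, and $F(0,u)=\prod_P(u-y(P,0))^{e_P}$. The sequence $(z_\nu)$ is generic, so Theorem \ref{ThmRoth}(a) gives the result.
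\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMC}]
Let $v$ be the Archimedean place of $k$. Say that a sequence \emph{escapes to $Y$} if it is $D$-integral and converges to a point of $Y(k_v)$; when $Y$ fails (c), we also require that $h(\phi_j(x))\to\infty$ along it for all $j$. We claim that there is a proper closed set $Z_Y$ such that no sequence in $X-Z_Y$ escapes to $Y$.

If $Y$ satisfies (c), we argue as in \cite{GP}. Along an escaping sequence,
$$
\min_jh(D_j,x)=\min_jm_\infty(D_j,x)+O(1)=m_\infty(Y,x)+O(1)\longrightarrow\infty.
$$
Outside a suitable $Z_Y$ we have $m_\infty(Y,x)\le\tau\min_jh(D_j,x)+O(1)$ with $\tau<1$, a contradiction.

Suppose now that $Y$ fails (c). By \eqref{EqInt}, each escaping sequence has a subsequence along which, for some $f_j\in\mathscr F_j$,
\begin{equation}\label{EqEscape}
\|f_j(x)\|_v\to\infty\quad\text{and}\quad \log\|f_j(x)\|_v/h(f_j(x))\to1\qquad(1\le j\le r).
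\end{equation}
If $Y$ satisfies (b), this contradicts Lemma \ref{LemGeom}(b), so $Z_Y=\emptyset$ works. Let $Y$ satisfy (a) and suppose that no $Z_Y$ works. Enumerate the proper closed subsets of $X$. For each $\nu$ take an escaping sequence which avoids the first $\nu$ of them and satisfies \eqref{EqEscape}, and let $x_\nu$ be a sufficiently late term of it. After passing to a subsequence, $(x_\nu)$ is generic, converges to a point of $Y$, and satisfies \eqref{EqEscape} for fixed $f_j$. This contradicts Lemma \ref{LemGeom}(a), and the claim is proved.

Put $Z_0=\bigcup_YZ_Y$. If $\min_jh(\phi_j(x))$ or $\min_jh(D_j,x)$ tends to infinity along a sequence in $\Phi-Z_0$, then so does every $m_\infty(D_j,x)$. Hence a subsequence converges to a point of some $Y$. In the first case it escapes to $Y$. It also does so in the second case if $Y$ satisfies (c) or is disjoint from $\B$. This proves both height bounds. Items (i)--(iii) follow from \eqref{EqMC} and Northcott's theorem; for (iii) note that the argument for (b) allows $Z_0=\emptyset$ in \eqref{EqMC}.
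\end{proof}

\section{Proof of the multiplicative Roth theorem}\label{SecRoth}

\subsection{The method}
We follow Roth's method in the form given by Faltings and W\"ustholz \cite{FW}, with a volume estimate like that of McKinnon and Roth \cite{MR}. The difficulty is that the heights $h(z_{\nu,j})$ may have different orders of magnitude. The coordinates of large height then approximate an algebraic point depending on those of small height. Its field of definition varies, so the theorem with moving targets \cite{RV} does not apply.

We attach to each order of magnitude an algebra containing all conjugates of the relevant algebraic function, and in which the smaller coordinates are constants. The auxiliary function lives in the tensor product of these algebras. This is in the spirit of Chudnovsky's graded Pad\'e approximations \cite{Chud}. The use of ultrapowers in this subject goes back to Robinson and Roquette \cite{RR}.

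We need the following form of Faltings' product theorem \cite{Faltings}. It follows from the Corollary in \cite{Evertse} by homogenizing and enclosing a proper factor of the product variety in a hypersurface.

\begin{theorem}[Product theorem]\label{ThmProd}
Fix $b\ge2$ groups of variables and $\epsilon_0>0$. There is $c_0$ with the following property. Let $P\neq0$ be a polynomial over a number field $E$, of degree at most $d_l$ in the $l$-th group, where $d_l/d_{l+1}\ge c_0$. Suppose that its Taylor coefficients at an algebraic point $(a_1,\dots,a_b)$ vanish for all exponents $\kappa$ with $\sum_l|\kappa_l|/d_l\le\epsilon_0$. Then some $a_l$ is a zero of a non-zero polynomial of degree at most $c_0$, defined over an extension of $E$ of degree at most $c_0$, and of height at most $c_0(h(P)+d_1+\dots+d_b)/d_l$.
\end{theorem}

Suppose that Theorem \ref{ThmRoth} is false. Put $d=[L(\alpha):L]$. Let $\rho=e/c$ in case (a) and $\rho=1/d$ in case (b). Passing to a subsequence, we may assume that
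$$
-\log\|z_{\nu,j}\|_v/h(z_{\nu,j})\to\tau_j\in(0,1],\qquad \Delta:=\tau_1\cdots\tau_r/\rho>C_r.
$$
For $1\le q\le r$ put $s_q=(q!\Delta)^{1/q}\le r\Delta$. The number $(1+1/q)^qr^q/q!$ increases with $q\le r$ and equals $C_r$ for $q=r$. Hence we can fix $\epsilon>0$, an integer $N\ge 2$, and $w$ such that
\begin{equation}\label{EqConst}
\frac{q}{q+1}s_q\ge r(1+5\epsilon)\quad(1\le q\le r),\qquad N\epsilon^2>d\Delta^2,\qquad w=Nr(1+3\epsilon).
\end{equation}

\subsection{Separation of scales}\label{SecScales}
All the heights $h(z_{\nu,j})$ tend to infinity. Choose $N$ subsequences, called \emph{copies}, such that at index $\nu$ each of the $r$ heights in the $i$-th copy is $o$ of each height in the next copy. Dropping $\nu$, list their coordinates as $z_1,\dots,z_{Nr}$, with corresponding variables $t_j$ and limits $\tau_j$. Write $y^{(i)}$ for the last coordinate of the $i$-th copy.

Fix a non-principal ultrafilter on the indices $\nu$. Limits, the symbols $o$ and $O$, and the words ``almost all $\nu$'' refer to it. Let $\Omega$ be the field of sequences of bounded degree in $\Lb$, modulo equality for almost all $\nu$. It is an algebraic closure of the subfield $\mathbf L$ of sequences in $L$. For $a\in\Omega^\times$ we have $\log\|a\|_v=O(h(a))$.

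Partition the indices into \emph{blocks} $I_1,\dots,I_b$, so that $h(z_j)\asymp T_l$ for $j\in I_l$, where $T_1\to\infty$ and $T_l=o(T_{l+1})$. Each block belongs to one copy. Put
$$
K_l=\{a\in\Omega: h(a)=o(T_l)\},\qquad p_j=\lim\frac{-\log\|z_j\|_v}{T_l}\in(0,\infty)\quad(j\in I_l).
$$
The field $K_l$ is algebraically closed, and it contains $\Lb$ and the coordinates of earlier blocks. In case (a), let $K_l^0\subseteq K_l$ be the algebraic closure of the field generated over $L$ by the coordinates in earlier blocks of the same copy. The $z_j$ with $j\in I_l$ are then algebraically independent over $K_l^0$. In case (b), put $K_l^0=K_l$.

Write $F$ in the variables of the copy containing $I_l$. Substitute $t_j=z_j$ in earlier blocks and $t_j=0$ in later blocks, to obtain $F_l\in K_l^0[t_{I_l},u]$. Let $H_l\subset\Omega$ be the set of roots of $F_l(z_{I_l},u)$. Define
$$
A_l=K_l[t_{I_l},(u_\eta)_{\eta\in H_l}]/\mathfrak p_l\ \simeq\ K_l[z_{I_l},H_l]\subset\Omega,
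$$
where $\mathfrak p_l$ is the kernel of the evaluation $t_j\mapsto z_j$, $u_\eta\mapsto\eta$. Define $A_l^0\subseteq A_l$ in the same way over $K_l^0$. As modules over the polynomial rings in $t_{I_l}$, both are generated by the set $\Theta_l$ of monomials in the $u_\eta$ with exponents less than $c$.

Let $\K$ be the fraction field of the tensor product of the $K_l$ over $\Lb$, and let $A$ be the tensor product over $\K$ of the $A_l\otimes_{K_l}\K$. Define $\K^0$ and $A^0$ similarly. We have $A^0\subseteq A$, since these are localizations of the domains $\bigotimes_{\Lb}A_l^0\subseteq\bigotimes_{\Lb}A_l$. Grouping blocks by copies gives $A^0=B_1\otimes_{\K^0}\dots\otimes_{\K^0}B_N$.

\subsection{Corners and labels}\label{SecLabels}
A \emph{corner} of one of these algebras is a point at which all its $t_j$ vanish. A corner of a tensor product is a tuple of corners of the factors. A corner $o:A_l\to K_l$ gives a map $\eta\mapsto o(u_\eta)$ from $H_l$ to the set of roots of $F_l(0,u)$. That set is $H_{l-1}$, except for the first block of a copy, where it is the set of roots of $F(0,u)$. For the last block of the $i$-th copy, $H_l$ contains $y^{(i)}$.

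Given a corner for each block of the $i$-th copy, the composition of these maps sends $y^{(i)}$ to a root of $F(0,u)$. We call this root the \emph{label}. Thus a corner of $B_i$ has one label, and a corner of $A$ has $N$ labels, which are unchanged by restriction to $A^0$.

The formula
\begin{equation}\label{EqVal}
\mathrm{val}_l(a)=\lim(-\log\|a\|_v)/T_l
\end{equation}
defines a valuation on $A_l\subset\Omega$. It is trivial on $K_l$ and positive on the $t_j$, so by integrality it is centered at a corner $o_l^*$. Hence
\begin{equation}\label{EqClose}
\|a-o_l^*(a)\|_v\to0\qquad(a\in A_l).
\end{equation}
Since $y^{(i)}\to\alpha$, all labels of $o^*=(o_l^*)_l$ are equal to $\alpha$.

\begin{lemma}\label{LemLabel}
Let $\af$ be a monomial ideal of finite colength in the variables $t_j$ of $B_i$, and let $\alpha'$ be a conjugate of $\alpha$ over $L$. The local factors of $B_i/\af B_i$ at the corners with label $\alpha'$ have total dimension at most $\rho\dim B_i/\af B_i$. In case (a), every root of $F(0,u)$ occurs as a label.
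\end{lemma}

\begin{proof}
In case (b), let $\Gal(\Lb/L)$ act termwise on $\Omega$. This induces semilinear automorphisms of $B_i$ which fix the $t_j$ and conjugate the labels. So the $d$ conjugates of $\alpha$ contribute equally.

In case (a), number the blocks of the copy $1,\dots,b'$. The fraction field of $A_l^0$ is Galois over $K_l^0(t_{I_l})$. The Galois group acts on $A_l^0$ with ring of invariants $K_l^0[t_{I_l}]$, so it permutes the corners transitively. Hence all corners of $B_i$ contribute equally. It suffices to show that the label of a uniformly random corner is a uniformly random root of $F(0,u)$, roots being counted with multiplicity.

Let $P_l\in K_l^0[t_{I_l},\dots,t_{I_{b'}},u]$ be the minimal polynomial of $y^{(i)}$ over $K_l^0(z_{I_l},\dots,z_{I_{b'}})$. Thus $P_1=F$. Put $P_{b'+1}=u-y^{(i)}$. We show by descending induction that $o_l\cdots o_{b'}(y^{(i)})$ is a random root of $P_l(0,u)$.

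After substituting $t_{I_l}=z_{I_l}$, the polynomial $P_l$ becomes the product of the distinct conjugates of $P_{l+1}$ over $K_l^0(z_{I_l})$. So a random conjugate of a random root of $P_{l+1}(0,u)$ is a random root of $P_l(z_{I_l},0,u)$. A random corner $o_l$ is such a random conjugation followed by a fixed corner. A fixed corner carries the roots of $P_l(z_{I_l},0,u)$ to those of $P_l(0,u)$, with multiplicities. This completes the induction.
\end{proof}

\subsection{Counting conditions}\label{SecCount}
Put $\Lambda=T_b^2$ and $\delta_l=\Lambda/T_l$. Then $\delta_l\to\infty$, and both $\delta_l$ and $T_l$ are $o(\Lambda)$. Give $t_j$ the \emph{weight} $p_j/\delta_l$ for $j\in I_l$, and give the $u_\eta$ weight $0$. Let $\af_s$ be the ideal generated by the monomials in the $t_j$ of weight at least $s$.

A \emph{term} is a formal product $t^\beta\theta$, where $\theta$ is in $\Theta_l$ (for a tensor product, one factor from each $\Theta_l$). Let $V(a)\subset A$ be the $\K$-span of the terms with $\beta_j\le a\Lambda/h(z_j)$ for all $j$. Note that $A$ is a fixed algebra, while $\af_s$ and $V(a)$ depend on $\nu$ through real parameters.

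Order the terms of $A_l$ by $\sum p_j\beta_j$, then lexicographically in $\beta$, then by a numbering of $\Theta_l$. A term is \emph{standard} if in $A_l$ it is not a $K_l$-linear combination of later terms. The standard terms are linearly independent, and for each $s$ those of weight less than $s$ form a basis of $A_l/\af_sA_l$. The same therefore holds for products of standard terms in a tensor product. We make the same definitions for $A_l^0$.

Multiples of a non-standard term by the $t_j$ are non-standard. By Dickson's lemma there are finitely many minimal non-standard terms. For each of them we fix an expression in later terms, and we call these identities the \emph{rules}.

Call a corner of $A$ \emph{marked} if its $N$ labels all equal one conjugate of $\alpha$. Call $G\in A$ \emph{admissible} if it belongs to the localized ideal $\af_wA_o$ for every marked corner $o$.

\begin{lemma}\label{LemCount}
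For almost all $\nu$, the admissible elements of $V(1+2\epsilon)$ form a subspace of dimension $\gg\dim V(1+2\epsilon)$.
\end{lemma}

\begin{proof}
Let $V_i\subset B_i$ be the analogue of $V(1)$. The standard terms of $A_l^0$ form a finite disjoint union of sets $\{t^{\beta_0+\beta}\theta:\beta\in\N^J\}$ with $J\subseteq I_l$. Some $J$ is non-empty, by Krull's intersection theorem. Taking products, we get such a decomposition for $B_i$. In the two counts below, only the sets having maximal dimension in every block matter asymptotically. They all have the same dimension $q$, with $1\le q\le r$.

Such a set has $\sim\prod_{j\in J}\Lambda/h(z_j)$ terms within the bounds defining $V_i$. For fixed $s>0$, it has $\sim(s^q/q!)\prod_{j\in J}\Lambda/(\tau_jh(z_j))$ terms of weight less than $s$. As $\tau_j\le1$, we get
$$
\dim B_i/\af_sB_i\le(1+o(1))\frac{s^q}{q!\,\tau_1\cdots\tau_r}\dim V_i.
$$
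Fix a conjugate $\alpha'$ of $\alpha$. Let $V_i^s$ be the space of elements of $V_i$ lying in $\af_sB_{i,o}$ for all corners $o$ with label $\alpha'$. By Lemma \ref{LemLabel}, its codimension is at most $(1+o(1))(s/s_q)^q\dim V_i$.

Choose a basis of $V_i$ adapted to this filtration. Define the level of a basis vector as the largest $s\le s_q$ such that it lies in $V_i^s$. By \eqref{EqConst}, the mean level is at least
$$
\int_0^{s_q}\bigl(1-(s/s_q)^q\bigr)\,ds-o(1)\ge r(1+4\epsilon).
$$
Levels lie in $[0,r\Delta]$. By Chebyshev's inequality, the proportion of vectors in the tensor basis of $V_1\otimes\dots\otimes V_N$ having total level less than $w$ is at most $\Delta^2/(N\epsilon^2)<1/d$. The remaining vectors satisfy the required condition at every corner whose labels are all $\alpha'$.

Intersecting their spans over the $d$ conjugates gives a non-zero admissible $G_0\in V(1)$. Then $G_0V(\epsilon)\subseteq V(1+2\epsilon)$ consists of admissible elements. It has the same dimension as $V(\epsilon)$, since $A$ is a domain. Finally, $V(1+2\epsilon)$ is contained in a sum of boundedly many monomial multiples of $V(\epsilon)$.
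\end{proof}

\subsection{Specialization}
For each corner $o$ of $A_l$, choose $\pi_o\in A_l$ lifting the idempotent of $A_l/(t_{I_l})$ supported at $o$. By Noether normalization, choose a tuple $\xi_l$ of integer linear combinations of the $t_j$, $j\in I_l$, which are algebraically independent in $A_l$ over $K_l$ and such that $A_l$ is finite over $K_l[\xi_l]$. This tuple is non-empty since $z_j\notin K_l$.

Spread out $A_l$, these elements, the rules, and the finitely many identities involved, over a finitely generated $\Lb$-algebra $R_l\subset K_l$. Taking $\nu$-th terms gives a homomorphism $R_l\to\Lb$ for almost all $\nu$. Any given dense open subset of $\mathrm{Spec}\,R_l$ contains this point for almost all $\nu$. Let $A_{l,\nu}$ be the fibre, and put $A_\nu=\bigotimes_{\Lb}A_{l,\nu}$. Evaluation at the $\nu$-th terms of the $z_j$ and of the roots $\eta$ defines a point $x$ of $A_\nu$. The following statements hold for almost all $\nu$.

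\begin{enumerate}
\item The ring $A_\nu$ is a domain, its corners are the specializations of those of $A$, and the map $\xi=(\xi_l)_l$ is \'etale at $x$. These are generic properties; for the last, note that a fixed non-zero element of $A_l$ is non-zero at $x$ for almost all $\nu$.

\item The standard terms of weight less than $w$ form a basis of $A_\nu/\af_wA_\nu$. Indeed, they are a basis already over $\bigotimes R_l$: they span by the rules, and they are independent over $\K$.

\item The space $V_\nu\subset A_\nu$ spanned by the terms defining $V(1+2\epsilon)$ has dimension $\dim V(1+2\epsilon)$. To see this, let $M_a$ be the $R_l$-span of the terms with $\beta\le a$, for $a\in\N^{I_l}$. The sum $\bigoplus_aM_aX^a$ is a finitely generated module over $R_l[X_j,X_jt_j]$. Apply generic freeness to it and to its quotients by each $X_j$. After one localization of $R_l$, all $M_a$ and all $M_{a'}/M_a$ with $a\le a'$ are flat. So $M_a$ specializes injectively and with constant dimension.

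\item The group $\Gal(\Lb/L)$ acts semilinearly on $A_\nu$, fixing the $t_j$ and permuting the $u_\eta$ as it permutes the numbers $\eta_\nu$. We must check that this preserves the specialization of $\mathfrak p_l$. Otherwise, choose a counterexample $\sigma_\nu$ for almost all $\nu$. The sequence $(\sigma_\nu)$ defines an automorphism of $\Omega$ fixing the $z_j$ and preserving $K_l$ and $H_l$. It therefore preserves the finitely generated ideal $\mathfrak p_l$, a contradiction.
\end{enumerate}

The action in (4) preserves $V_\nu$ and fixes the point $x$. It conjugates labels, because $y^{(i)}_\nu\in L$. Hence it preserves the set of marked corners and the space $S_\nu$ of admissible elements of $V_\nu$.

For a corner $o=(o_l)_l$, put $U_o=\prod_l\pi_{o_l}^{n_l}$ with $n_l=\lceil w\delta_l/\min_{j\in I_l}p_j\rceil$. Modulo $\af_w$, this is a unit at $o$ and zero at the other corners. So $G$ is admissible exactly when $U_oG\equiv0\pmod{\af_w}$ for all marked $o$. By (2), the rank of these linear equations cannot increase under specialization. Now (3) and Lemma \ref{LemCount} give
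\begin{equation}\label{EqDim}
\dim S_\nu\gg\dim V_\nu.
\end{equation}

\subsection{The auxiliary function}
A finite family $(c_1,c_2,\dots)$ of algebraic numbers depending on $\nu$ is \emph{negligible} if it lies in a field of bounded degree and $h(1:c_1:c_2:\cdots)=o(\Lambda)$. We use the following consequence of the triangle inequality. Fix finite sets $E_l\subset\Omega$. Consider polynomials in their elements with integer coefficients whose absolute values have sum $e^{o(\Lambda)}$. The values form a negligible family in each of two situations:
\begin{itemize}
\item[(N1)] $E_l\subset K_l$ and the degrees in $E_l$ are $O(\delta_l)$;
\item[(N2)] the elements of $E_l$ have height $O(T_l)$ and the degrees in $E_l$ are $o(\delta_l)$.
\end{itemize}

\begin{lemma}\label{LemAux}
There is a non-zero Galois invariant $G\in A_\nu$ with expressions
\begin{equation}\label{EqAux}
G=\sum_{\beta_j\le(1+2\epsilon)\Lambda/h(z_j)}g_{\beta,\theta}\,t^\beta\theta,\qquad
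U_{o^*}G=\sum_{\mathrm{weight}(t^\beta)\ge w}g'_{\beta,\theta}\,t^\beta\theta,
\end{equation}
where both families of coefficients are negligible and $\beta_j=O(\delta_l)$ for $j\in I_l$.
\end{lemma}

\begin{proof}
Let $t^\beta\theta$ be one of the terms spanning $V_\nu$. Expand $U_ot^\beta\theta$ in terms, using the multiplication table of $\Theta_l$ a total of $O(\delta_l)$ times in the $l$-th factor. Then, in each factor, apply a rule to every non-standard term of weight less than $w$, and repeat.

There is a linear form $\ell$ with positive coefficients such that every rule raises $\ell(\beta)$ plus the number of $\theta$ by at least $1$: take a large multiple of a small perturbation of $\sum p_j\beta_j$. Since $\ell(\beta)=O(\delta_l)$ on terms of weight less than $w$, the process stops after $O(\delta_l)$ rounds. We have then written $U_ot^\beta\theta$ as a combination of standard terms of weight less than $w$ and terms of weight at least $w$. The exponents are $O(\delta_l)$, and by (N1) all the coefficients together are negligible. In particular, the equations for admissibility have negligible coefficients.

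The space $V_\nu$ is spanned by the invariant elements $t^\beta\sum_\sigma\sigma(\lambda\theta)$. Here $\lambda$ is a monomial in the numbers $\eta_\nu$ with exponents less than $c$, and $\sigma$ runs over the Galois group of the field that these numbers generate over $L$. We have $h(\lambda)=O(T_b)=o(\Lambda)$. Extract a basis from these elements.

In this basis $S_\nu$ is defined over $L$ and is cut out by linear forms of height $o(\Lambda)$. As $\log\dim V_\nu=o(\Lambda)$, the height of $S_\nu$ is $o(\Lambda)\dim V_\nu$. The Bombieri--Vaaler form of Siegel's lemma \cite[\S2.9]{BG} gives a non-zero $L$-rational vector in $S_\nu$ of height at most $h(S_\nu)/\dim S_\nu+O(1)$. By \eqref{EqDim} this is $o(\Lambda)$. Normalize one coordinate to be $1$ and call the vector $G$. Since $o^*$ is marked, (2) shows that the standard terms of weight less than $w$ cancel in $U_{o^*}G$.
\end{proof}

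\subsection{End of the proof}
Expand the elements of $A_\nu$ at $x$ as power series in $\zeta=\xi-\xi(x)$. Among the non-zero Taylor coefficients of $G$, let $\gamma$ be one whose exponent $\kappa$ minimizes $\sum_l|\kappa_l|/\delta_l$. Since $G$, $x$ and $\xi$ are Galois invariant, $\gamma\in L^\times$.

\begin{lemma}
We have $|\kappa_l|=o(\delta_l)$ for all $l$.
\end{lemma}

\begin{proof}
On a fixed set of generators of $A_l$ over $K_l[\xi_l]$, multiplication by $t_j$ or $u_\eta$ is represented by a fixed matrix over $K_l[\xi_l]$. By (N1), multiplication by $G$ is represented by a matrix of bounded size, whose entries are polynomials of degree $O(\delta_l)$ in $\xi_l$ with negligible coefficients. Its characteristic polynomial annihilates $G$. Let $P(\xi)$ be the lowest non-zero coefficient of that polynomial. Since $A_\nu$ is a domain, $G$ divides $P$ in $A_\nu$.

If the lemma fails, then Theorem \ref{ThmProd} applies to $P$ at $\xi(x)$, with $d_l\asymp\delta_l$ and a fixed $\epsilon_0$. As $h(P)+\sum d_l=o(\Lambda)$, some $\xi_l(x)$ is a zero of a non-zero polynomial of bounded degree and height $o(T_l)$, over a field of bounded degree. This is an algebraic relation for $\xi_l$ over $K_l$, a contradiction.
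\end{proof}

Let $a$ be one of the $t_j$ or $u_\eta$ in $A_l$. Its value in $\Omega$ is a simple root of its minimal polynomial over $K_l[\xi_l]$. By Eisenstein's theorem on algebraic power series, its Taylor coefficients of order $n$ are integer polynomials of degree $O(n+1)$ and length $e^{O(n+1)}$ in a fixed finite set of elements of height $O(T_l)$. The same holds for $t_j/z_j$, whose constant term is $1$.

It follows from (N2) that the coefficient of $\zeta^\kappa$ in $t^\beta\theta$ is $z^\beta c_{\beta,\theta}$, where the family of all $c_{\beta,\theta}$ with $\beta$ as in \eqref{EqAux} is negligible. The sums in \eqref{EqAux} have $\Lambda^{O(1)}$ terms. The first one therefore gives
$$
h(\gamma)\le Nr(1+2\epsilon)\Lambda+o(\Lambda).
$$
By minimality of $\kappa$, the coefficient of $\zeta^\kappa$ in $U_{o^*}G$ is $U_{o^*}(x)\gamma$. By \eqref{EqClose} we have $\pi_{o_l^*}(x)\to1$, so $\log\|U_{o^*}(x)\|_v=o(\Lambda)$. If $t^\beta$ has weight at least $w$, then $\log\|z^\beta\|_v\le-w\Lambda+o(\Lambda)$. So the second sum gives
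$$
-\log\|\gamma\|_v\ge Nr(1+3\epsilon)\Lambda-o(\Lambda).
$$
But $-\log\|\gamma\|_v\le h(\gamma)$ for $\gamma\in L^\times$. This contradiction proves Theorem \ref{ThmRoth}.\qed

\section{Applications and the optimal threshold}

\subsection{Explicit equations and general number fields}

\begin{proof}[Proof of Theorem \ref{ThmEq}]
Suppose that all $|x_j|$ tend to infinity along a sequence of solutions, and put $z_j=1/x_j$. Let $\ell(t)$ be the leading coefficient in $y$ of $t_1^{a_1}\cdots t_r^{a_r}G(1/t,y)$, so that $\ell(0)\ne0$. Then $(z,\ell(z)y)$ is a zero of a polynomial $F(t,u)$, monic in $u$, such that all roots of $F(0,u)$ have degree greater than $C_r$ over $k$. Along a subsequence $\ell(z)y$ converges to one of them. Since $\Pi=1$, this contradicts Theorem \ref{ThmRoth}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmS}]
It suffices to bound $\min_jh(\phi_j(x))$ on an integral set. If it is unbounded, \eqref{EqInt} gives a sequence of points, functions $f_j\in\mathscr F_j$ and places $v_j\in S$ with
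$$
\log\|f_j(x)\|_{v_j}\ge h(f_j(x))/\#S-O(1)\longrightarrow\infty .
$$
Some $r$ of the $v_j$ are equal to one place $v$. A subsequence converges $v$-adically to a point of a component $Y$ of the intersection of the corresponding divisors. Lemma \ref{LemGeom}(b) gives $(\#S)^{-r}\le C_r/d(Y)$, a contradiction.
\end{proof}

\subsection{Products of Pell conics}

\begin{proof}[Proof of Theorem \ref{ThmOpt}(i)]
Let $X$ be the product of the projective conics $x^2-\ell_jy^2=z^2$, for distinct primes $\ell_1,\dots,\ell_n$. Let $D_j$ be the pull-back of the divisor $z=0$ on the $j$-th conic. Then $\B=\emptyset$ and $W=\mathrm{Spec}\,\Q(\sqrt{\ell_1},\dots,\sqrt{\ell_n})$. The solutions of the $n$ Pell equations form a Zariski dense $D$-integral set.
\end{proof}

\subsection{Using Vojta's conjecture}
The conjecture we use is the following \cite{Vojta}. Let $\Xcal$ be a smooth projective variety over a number field, $\Dcal$ a normal crossings divisor, $\mathscr H$ an ample divisor, and $\epsilon>0$. Then, for algebraic points $x$ of bounded degree outside a proper closed set,
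\begin{equation}\label{EqVojta}
m_\infty(\Dcal,x)+h(K_{\Xcal},x)\le \mathrm{disc}(x)+\epsilon\, h(\mathscr H,x)+O(1),
\end{equation}
where $\mathrm{disc}(x)$ is the logarithm of the root discriminant of the field of $x$.

We begin with a geometric bound. Let $K$ be algebraically closed of characteristic $0$. Call a finite extension $M$ of $K(t_1,\dots,t_q)$ \emph{toroidal} if, over a neighborhood of $0\in\A^q$, it is unramified outside $t_1\cdots t_q=0$. The corners of $M$ are the points above $0$ in the normalization of $\A^q$ in $M$. For $J\subseteq\{1,\dots,q\}$, let $M_J$ be the algebraic closure of $K(t_J)$ in $M$; it is again toroidal. Let $X_J$ be a smooth projective model of $M_J$ on which the $t_j$, $j\in J$, are morphisms to $\Pro^1$ and the reduced union $E_J$ of their zeros has simple normal crossings.

\begin{lemma}\label{LemKollar}
A toroidal extension has at most $\sum_J h^0(X_J,K_{X_J}+E_J)$ corners. Every section of $K_{X_J}+E_J$ has the form $g\bigwedge_{j\in J}dt_j/t_j$ with $g$ regular at the corners of $M_J$.
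\end{lemma}

\begin{proof}
We may assume that $X=X_{\{1,\dots,q\}}$ has a morphism $g_J$ to each $X_J$. Let $f:X\to(\Pro^1)^q$ be given by the $t_j$. Put $E_J'=(g_J^*E_J)_{\rm red}$ and $\Ecal_J=f_*\omega_X(E_J')$. The inclusions, with the usual signs, form a complex with $\bigoplus_{\#J=i}\Ecal_J$ in degree $i$. Where $t_j\ne0$ we have $\Ecal_J=\Ecal_{J\cup\{j\}}$, so the complex is exact away from $0$.

By Abhyankar's lemma, the completed local ring at a corner is the ring of invariants of a finite diagonal group acting on $K[[t_1^{1/a},\dots,t_q^{1/a}]]$, for some $a$. Using a toric resolution, we see that $\Ecal_J$ is topologically spanned there by the invariant forms $t^\beta\bigwedge_j dt_j/t_j$ with $\beta\ge0$ and $\beta_j>0$ for $j\notin J$. Applied to each $M_J$, this description gives the second assertion. It also shows that the part of the complex with exponent $\beta$ is exact unless $\beta=0$. So the complex has cohomology only in degree $q$, supported at $0$, with one dimension for each corner. The number of corners is therefore at most $\sum_Jh^{q-\#J}(\Ecal_J)$.

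We use Koll\'ar's theorem \cite[Corollary 10.15]{Kollar}. Let $g$ be a surjective morphism from $X$ to a projective variety. Let $E$ be numerically equivalent to $g^*H+\Delta_0$, where $H$ is a $\Q$-Cartier $\Q$-divisor and $\Delta_0$ has simple normal crossings and coefficients in $[0,1)$. Then the sheaves $R^ig_*\omega_X(E)$ are torsion-free, and they have no higher cohomology if $H$ is nef and big.

This applies to $E=E'_J$ and to both $f$ and $g_J$, taking for $H$ a small multiple of the sum of the zero divisors of the $t_j$, $j\in J$. It gives
$$
H^{q-\#J}(\Ecal_J)=H^{q-\#J}(X,\omega_X(E_J'))=H^0\bigl(X_J,R^{q-\#J}g_{J*}\omega_X(E_J')\bigr).
$$
As $E_J'\le g_J^*E_J$, the trace maps the last sheaf to $\omega_{X_J}(E_J)$. This map is generically an isomorphism, because $g_J$ has connected fibres and relative dimension $q-\#J$. It is injective by torsion-freeness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmOpt}(ii)]
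It suffices to prove the claim on escaping sequences in Section \ref{SecMain}. If it fails, the argument given there and the proof of Lemma \ref{LemGeom}(a) produce a polynomial $F$ and a generic sequence as in Theorem \ref{ThmRoth}(a), with $L=k$ and all $\tau_j=1$. Moreover, $F(0,u)$ has $\#W(\overline k)$ distinct roots. Use the notation of Sections \ref{SecScales} and \ref{SecLabels} in case (a), with a single copy. By Lemma \ref{LemLabel} each of these roots is a label. We show that there are at most $2^n$ labels.

Near each point of $W$, the map $X'\to\A^n$ is given in analytic coordinates by $t_j=x_j^m$. So, near $0$, the reduced inverse image of a coordinate subspace is \'etale over that subspace outside its coordinate hyperplanes. The elements of $H_l$ are the values of $y$ on the sheets of such an inverse image. Hence the fraction field of $A_l^0$ is a toroidal extension of $K_l^0(t_{I_l})$. So is its intersection $M$ with the compositum $\mathbf LK_l^0\subset\Omega$.

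We claim that for this $M$ we have $h^0(X_J,K_{X_J}+E_J)\le1$ for all $J\subseteq I_l$. This is clear for $J=\emptyset$. Otherwise the valuation \eqref{EqVal} is centered at a corner $Q$ of $M_J$. If the claim fails, there is a non-zero section $\omega=g\bigwedge dt_j/t_j$ with $g(Q)=0$. The form $\bigwedge dt_j/t_j$ is a regular section of $K_{X_J}+E_J$ above $Q$. So the local equation of the divisor of $\omega$ has positive valuation.

Spread $X_J$ out to a smooth projective variety $\Xcal$ over a number field, fibred over a variety with function field contained in $K_l^0$. We arrange that the $t_j$, $j\in J$, are morphisms and that the reduced union $\Dcal$ of their zeros has normal crossings. The inclusion of the function field of $\Xcal$ in $\mathbf LK_l^0$ gives points $x_\nu$ of bounded degree and height $O(T_l)$. They avoid any given proper closed set for almost all $\nu$. They are defined over fields generated by boundedly many numbers of height $o(T_l)$, so $\mathrm{disc}(x_\nu)=o(T_l)$. Since $\tau_j=1$, we have $h(\Dcal,x_\nu)=m_\infty(\Dcal,x_\nu)+o(T_l)$. Thus \eqref{EqVojta} gives
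$$
h(K_{\Xcal}+\Dcal,x_\nu)\le o(T_l).
$$
On the other hand, $\omega$ extends to a section of $K_{\Xcal}+\Dcal$ twisted by a divisor from the base, and that divisor has height $o(T_l)$ at $x_\nu$. The divisor of this section is effective and has positive valuation, so its height at $x_\nu$ is $\gg T_l$. This contradiction proves the claim.

By Lemma \ref{LemKollar}, $M$ has at most $2^{\#I_l}$ corners. Therefore $\Gamma_l=\Gal(\Omega/\mathbf LK_l^0)$ has at most $2^{\#I_l}$ orbits on the corners of $A_l^0$. The group $\Gamma_1$ acts on tuples of corners. It preserves labels, because it fixes $\overline k$ and $y^{(1)}$. Its subgroup $\Gamma_l$ fixes all corners in the blocks before $I_l$. Choosing orbit representatives one block at a time, we find that $\Gamma_1$ has at most $\prod_l2^{\#I_l}=2^n$ orbits on tuples. So there are at most $2^n$ labels, as required.
\end{proof}

\end{document}
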